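\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ub}{\bar{u}}
\def\d{\partial}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\curl}{{\rm curl}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\cv}{\underset{\ee\rightarrow 0}{\longrightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Global solutions of the strongly stratified Boussinesq system for degenerate and discontinuous profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

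\begin{document}
\maketitle

\begin{abstract}
A strong stable stratification is known to prevent blow-up for large solutions of the three-dimensional viscous Boussinesq system, but the available results require a background which is affine at leading order. In this article we remove this restriction. Between two no-slip walls we allow every monotone profile, and in the whole space every non-constant monotone profile with a mild condition at infinity. Jumps and homogeneous layers are permitted.

For any initial velocity in $H^1$, we prove that the solution is global and smooth when the Froude number is small, and that it converges to a layerwise two-dimensional flow, even where the fluid was initially not stratified. In the presence of a homogeneous layer, the convergence is in general no faster than logarithmic.

The wave operator has time-dependent and degenerate coefficients, so that the usual Strichartz estimates are not available. We replace them by an asymptotic orthogonality property for waves with different horizontal wave numbers, which is proved in the last part of the appendix.
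\end{abstract}

\section{Introduction}

\subsection{Stratified fluids: the Boussinesq system and its rest states}

When light fluid lies above heavy fluid, gravity opposes vertical motions. The strength of this effect is measured by the Froude number $\ee$, and flows with a small Froude number tend to organize themselves in horizontal layers. In lakes and oceans the stratification is far from uniform: the density typically varies across a thin region (the pycnocline) which separates almost homogeneous masses of water.

We write $x=(x_h,z)$ and work in $\Omega=\R^2\times I$, where either $I=\R$ (the \emph{whole space}) or $I=]0,1[$ (the \emph{layer}). The Boussinesq system reads:
\begin{equation}
\begin{cases}
\d_t u+u\cdot\n u-\nu\D u+\n p=\ee^{-2}\,\Theta\, e_3,\\
\d_t \Theta+u\cdot\n\Theta-\kappa\D\Theta=0,\\
\div u=0.
\end{cases}
\label{Bo}\tag{$B_\ee$}
\end{equation}
Here $u=(u_h,u_3)$ is the velocity and $\Theta$ the temperature (or the opposite of the density). The viscosity $\nu>0$ and the diffusivity $\kappa>0$ are fixed and arbitrary. In the layer we impose
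$$
u=0 \mbox{ on } \d\Omega,\qquad \Theta_{|z=0}=0,\qquad \Theta_{|z=1}=1 .
$$
Each solution $B(t,z)$ of $\d_tB=\kappa\d_z^2B$ (with these boundary values in the layer) provides a rest state $(u,\Theta)=(0,B)$. We call $B_0=B_{|t=0}$ its \emph{profile}. When $B_0$ is nondecreasing, the Brunt--V\"ais\"al\"a frequency $N$ is defined by
$$
N^2(t,z)\overset{def}{=}\ee^{-2}n(t,z),\qquad n\overset{def}{=}\d_zB .
$$

\textbf{Notation:} We set $\cH=L^2(I;H^1(\R^2))$, which contains $H^1(\Omega)$. The subspace $\cH_\sigma$ consists of the divergence-free vector fields (with $u_3=0$ on the walls). In $L_h^pL_z^q$ the norm in $z$ is taken first. We write $L_T^pE=L^p(0,T;E)$ and drop $T$ when $T=\infty$. The inner product of $L^2(I)$ is $\ps{\cdot}{\cdot}$, and $\curl_hu=\d_1u_2-\d_2u_1$. The constants $c,C$ never depend on $\ee$.

\subsection{Strong stratification with a general profile}

\subsubsection{A short survey of known results}

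That fast waves can produce global solutions from large data was established for rotating fluids by A.~Babin, A.~Mahalov and B.~Nicolaenko in the torus \cite{BMN}, and by J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier in the whole space \cite{CDGG}. For System \eqref{Bo}, the corresponding theory has been developed around the affine profile $B_0(z)=z$, for which $N=1/\ee$. The limit velocity is then $(v,0)$, where $v$ has two components, depends on three space variables and solves (see \cite{EM}):
\begin{equation}
\begin{cases}
\d_tv+v\cdot\n_hv-\nu\D v+\n_h\pi=0,\\
{\rm div}_h\, v=0,\\
v_{|t=0}=v_0\overset{def}{=}\n_h^\perp\D_h^{-1}\curl_hu_0 .
\end{cases}
\label{Lim}
\end{equation}
In $\R^3$, S.~Lee and R.~Takada \cite{LT} obtain global solutions for small $\ee$ when $\nu=\kappa$ and $v_0$ is small. S.~Scrobogna \cite{Scro} removes both restrictions and proves the convergence towards \eqref{Lim}. We refer to \cite{IY,NS} for almost periodic or periodic data, and to \cite{Wid,Ta} for the inviscid system.

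The closest results to ours are those of F.~Charve \cite{FC1,FC2}. He observes that every solution of the vertical heat equation gives a rest state, and he treats, for weak and then for strong solutions, the profiles $B_0(z)=z+\ee\tilde\theta_0(z)$. There the non-affine part is a lower order term. In all these works the singular operator has constant coefficients and is diagonalized by the Fourier transform.

Less is known when $N$ really depends on $z$. B.~Desjardins, D.~Lannes and J.-C.~Saut \cite{DLS} prove local well-posedness for the inviscid equations in a strip, and show that a non-constant $N$ couples the vertical modes (see also \cite{Fr}). For viscous fluids without diffusion, F.~Jiang and X.~Zheng \cite{JZ} have recently proved the nonlinear stability of $C^2$ monotone profiles, possibly with $N=0$, under \emph{small} perturbations. To our knowledge the following question has remained open:
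\\

\emph{Does a strong stratification prevent blow-up for large velocities when the profile is not affine, for instance for two homogeneous miscible fluids lying one above the other?}

\subsubsection{Statement of the results}

We answer this question positively for the following profiles.

\begin{defi}
In the layer, every nondecreasing function $B_0:]0,1[\rightarrow[0,1]$ is called admissible. In the whole space, $B_0:\R\rightarrow\R$ is admissible if it is nondecreasing, non-constant, and if for some $R>0$, on each of the half-lines $\{z>R\}$ and $\{z<-R\}$, one of the following holds:
\begin{itemize}
\item[(a)] $B_0$ is constant,
\item[(b)] $B_0'$ is positive, bounded, of class $C^4$, and $|\d_z^jB_0'|\leq CB_0'$ for $j\leq4$.
\end{itemize}
\label{Adm}
\end{defi}

Nothing but monotonicity is required in $[-R,R]$. The functions $\mathbf{1}_{z>0}$, $\tanh z$, $\arctan z$, $\max(z,0)$ and $z$ are admissible in the whole space. In the layer, $B_0=0$ describes an isothermal fluid whose upper wall is suddenly heated.

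Here is a simplified form of our results. Theorem \ref{ThPrecis} specifies the uniqueness class and also allows perturbations of the temperature.

\begin{thm}(Global existence)
Let $B_0$ be admissible and $u_0\in\cH_\sigma$. There exists $\ee_0>0$ such that for all $\ee\in]0,\ee_0]$, System \eqref{Bo} has a unique global solution $(u_\ee,\Theta_\ee)$ with initial data $(u_0,B_0)$. This solution is smooth for $t>0$.
\label{Th1}
\end{thm}

\begin{thm}(Convergence)
Under the same assumptions, let $v$ be the global solution of \eqref{Lim}, with $v=0$ on the walls in the case of the layer.
\begin{itemize}
\item We have $\|u_\ee-(v,0)\|_{L^4(\R_+\times\Omega)}\cv0$.
\item Assume that $B_0$ is constant on an open interval $I_0\subset I$, and that $u_0-(v_0,0)$ is not irrotational in $\R^2\times I_0$. Then for small $\ee$,
\begin{equation}
\|u_\ee-(v,0)\|_{L^4(\R_+\times\Omega)}\geq c\,|\ln\ee|^{-\frac14}.
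\label{Lower}
\end{equation}
\end{itemize}
\label{Th2}
\end{thm}

\begin{rem}
\begin{enumerate}
\item The data are large and ill-prepared, and $u_0$ may be supported in a region where the fluid is initially homogeneous.
\item By \eqref{Lower}, rates which are powers of $\ee$, like those of \cite{FC1,FC2}, cannot hold for general profiles.
\item Our proof does not give an explicit $\ee_0$. We do not know whether the condition at infinity in Definition \ref{Adm} can be removed.
\end{enumerate}
\end{rem}

\subsubsection{Outline of the article}

In Section 2 we explain why the limit is \eqref{Lim}, and we introduce an energy weighted by $1/n$. Only horizontal derivatives are propagated, since they commute with the singular operator. Section 3 shows that the linear waves disperse, and Section 4 deduces the theorems. The general scheme, in which the limit flow and a linear wave are subtracted from the solution, is that of \cite{CDGG,FC0,Scro}.

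Appendix 1 contains the properties of the profile and the linear energy estimate. The orthogonality property behind the dispersion, which is the main new point, is proved in Appendix 2.

\section{The limit system}

\subsection{Formal argument}

In the layer we extend $B_0$ to $\R$ by $B_0(-z)=-B_0(z)$ and $B_0(z+2)=B_0(z)+2$. In both geometries $\mu\overset{def}{=}B_0'$ is then a nonzero nonnegative measure on $\R$ with $\sup_z\mu([z,z+1])<\infty$, and
$$
n(t)=G_t\star\mu,\qquad G_t(z)=(4\pi\kappa t)^{-\frac12}e^{-\frac{z^2}{4\kappa t}}.
$$
For $t\geq s>0$ the function $n$ is smooth, positive, and bounded with all its derivatives. Moreover $n\leq C(1+t^{-\frac12})$, so that $N\in L_T^2L^\infty$ for finite $T$. Writing $\Theta=B+\ee^2b$ and changing the pressure, System \eqref{Bo} becomes:
\begin{equation}
\begin{cases}
\d_tu+u\cdot\n u-\nu\D u+\n p=b\,e_3,\qquad \div u=0,\\
\d_tb+u\cdot\n b-\kappa\D b+N^2u_3=0,
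\end{cases}
\label{S}\tag{$S_\ee$}
\end{equation}
with $u=0$ and $b=0$ on the walls.

Since the heat kernel is positive, $N(t,z)$ goes to infinity with $1/\ee$ at every point with $t>0$. For example when $B_0=\mathbf{1}_{z>0}$, the frequency $N$ is large between two fronts located near $z=\pm\sqrt{8\kappa t|\ln\ee|}$. The second equation then suggests that $u_3\rightarrow0$, and the horizontal curl of the first one leads to \eqref{Lim}. Two difficulties appear on this example. The coefficient $N$ varies very rapidly near the fronts, and beyond them the fluid is essentially unstratified at all times.

\subsection{Reformulation of the system and functional setting}

We will use two rescaled versions of $b$, as well as the logarithmic derivative of $n$:
$$
\theta\overset{def}{=}\frac bN,\qquad \zeta\overset{def}{=}\frac b{N^2},\qquad a\overset{def}{=}\frac{\d_zn}n .
$$
Our unknown is $U=(u,\theta)$. We set $\n_n\theta=\sqrt n\,\n(\theta/\sqrt n)=N\n\zeta$, whose horizontal part is $\n_h\theta$. Let $X_T$ be the space of the pairs $U$ with $u\in C([0,T];\cH_\sigma)$, which vanish on the walls for almost all $t$, and such that
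$$
\|U\|_{X_T}\overset{def}{=}\|U\|_{L_T^\infty\cH}+\|(\n u,\n_n\theta)\|_{L_T^2\cH}<\infty .
$$
This space does not depend on $\ee$, and we write $X=X_\infty$. The initial data are
\begin{equation}
u_{|t=0}=u_0\in\cH_\sigma,\qquad b_{|t=0}=\ee^{-1}h_0\,\mu,\qquad h_0\in\cH_\mu\overset{def}{=}L^2(I,d\mu;H^1(\R^2)).
\label{Data}
\end{equation}
In other words $\Theta_{|t=0}=B_0+\ee h_0B_0'$. For the affine profile, $h_0$ is the initial value of $\theta$ and this is the usual ill-prepared scaling.

Given a $3\times4$ matrix field $F$, with first three columns $F^u$ and last column $F^\theta$, we consider the linearized system
\begin{equation}
\begin{cases}
\d_tu-\nu\D u+\n p=b\,e_3+\div F^u,\qquad\div u=0,\\
\d_tb-\kappa\D b+N^2u_3=\div(NF^\theta).
\end{cases}
\label{L}\tag{$L_\ee$}
\end{equation}
The first line is understood in the variational sense and the second one through the Duhamel formula. System \eqref{S} is exactly \eqref{L} with $F=-u\otimes U$. The following result is proved in Appendix 1.

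\begin{prop}
For $T\in]0,\infty]$ and $F\in L_T^2\cH$, Problem \eqref{L}, \eqref{Data} has a unique solution in $X_T$, and
$$
\|U\|_{X_T}\leq C_{\nu,\kappa}\left(\|u_0\|_\cH+\|h_0\|_{\cH_\mu}+\|F\|_{L_T^2\cH}\right).
$$
\label{PropLin}
\end{prop}

For the products we use anisotropic norms, in the spirit of \cite{If}:
$$
|u|_Y=\|(u,\n_hu)\|_{L_h^2L_z^\infty},\qquad |U|_Z=\|(U,\n_hU)\|_{L_h^4L_z^2},\qquad [U]=|u|_Y+|U|_Z .
$$
They involve no vertical regularity of $\theta$.

\begin{lem}
We have $\|u\otimes U'\|_\cH\leq C|u|_Y|U'|_Z$ and $\|[U]\|_{L^4(0,T)}\leq C\|U\|_{X_T}$, with $C$ independent of $T$.
\label{LemProd}
\end{lem}
\textbf{Proof:} The function $x_h\mapsto\|u(x_h,\cdot)\|_{L^\infty}$ has norm at most $C|u|_Y$ in $H^1(\R^2)\hookrightarrow L^4$. Similarly $x_h\mapsto\|U'(x_h,\cdot)\|_{L^2}$ has norm at most $C|U'|_Z$ in $W^{1,4}(\R^2)\hookrightarrow L^\infty$. The first estimate then follows from
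$$
\|u\otimes U'\|_\cH\leq C\|u\|_{L_h^4L_z^\infty}|U'|_Z+C\|\n_hu\|_{L_h^2L_z^\infty}\|U'\|_{L_h^\infty L_z^2}.
$$
Next, for $y\in H_0^1(I)$,
\begin{equation}
\|y\|_{L^\infty}^2\leq2\|y\|_{L^2}\|\d_zy\|_{L^2}.
\label{Agmon}
\end{equation}
Hence $|u|_Y^2\leq C\|u\|_\cH\|\d_zu\|_\cH$, while the Ladyzhenskaya inequality in $x_h$ gives $|U|_Z^2\leq C\|U\|_\cH\|\n_hU\|_\cH$. This proves the second estimate. $\blacksquare$

\subsection{Study of the limit system}

\begin{prop}
For $u_0\in\cH_\sigma$, System \eqref{Lim} has a unique global solution with $V\overset{def}{=}(v,0,0)\in X$. Moreover $\pi\in L^2\cH$.
\end{prop}
\textbf{Proof:} We have $\pi=-\sum_{i,j\leq2}\D_h^{-1}\d_i\d_j(v_iv_j)$, so that $\|\pi\|_\cH\leq C\|v\otimes v\|_\cH$. By Lemma \ref{LemProd}, the energy estimate for the heat equation and a fixed point for the norm $\|[V]\|_{L^4(0,T)}$, there is a unique local solution. It can be continued as long as $\|V\|_{X_T}$ stays bounded.

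The vorticity $\varpi=\curl_hv$ solves $\d_t\varpi+v\cdot\n_h\varpi-\nu\D\varpi=0$, and $\|\varpi\|_{L^2}=\|\n_hv\|_{L^2}$. The $L^2$ energy identities for $v$ and $\varpi$ therefore give $\|V\|_{X_T}\leq C\|v_0\|_\cH$. $\blacksquare$
\\

Let $\ub=(v,0)$. Then $V$ solves \eqref{L} with $F=-\ub\otimes V+\pi\,e_3\otimes e_3$. The last term does not go to zero. Following \cite{FC0,Scro}, we compensate it in the equation of the waves: we define the \emph{oscillating part} $W_\ee=(W_\ee^u,W_\ee^\theta)$ as the solution of \eqref{L} associated with
\begin{equation}
\mbox{the data }\big(u_0-(v_0,0),\,h_0\big)\qquad\mbox{and}\qquad F=-\pi\,e_3\otimes e_3 .
\label{DefW}
\end{equation}
It is bounded in $X$. Since $\curl_hW_\ee^u$ solves the heat equation with zero data, it vanishes identically.

\section{Convergence of the oscillating part}

The aim of this section is the following result.

\begin{prop}
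$\|W_\ee^u\otimes W_\ee\|_{L^2\cH}+\|\ub\otimes W_\ee\|_{L^2\cH}+\|W_\ee^u\|_{L^4(\R_+\times\Omega)}\cv0$.
\label{PropDisp}
\end{prop}

\subsection{A family of one-dimensional systems}

We denote by a hat the Fourier transform in $x_h$. A divergence-free field with $\curl_hu=0$ is determined by its third component, since $\hat u_h=i\xi|\xi|^{-2}\d_z\hat u_3$. We regard the initial velocity, $h_0$ and $\pi$ in \eqref{DefW} as independent data. We call them \emph{elementary} if the transforms of the third component of the velocity, of $h_0$ and of $\pi$ are respectively
$$
g(\xi)w_0(z),\qquad g(\xi)h(z),\qquad g(\xi)\pi_0(t,z),
$$
where $g\in C_c^\infty(\R^2\setminus\{0\})$, and where $w_0,h\in C_c^\infty(I)$ and $\pi_0\in C_c^\infty(]0,\infty[\times I)$ are real. Finite sums of elementary data are dense in $\{u\in\cH_\sigma:\curl_hu=0\}\times\cH_\mu\times L^2\cH$.

For elementary data we have
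$$
\widehat W_\ee=g(\xi)\,\big(i\xi\la^{-1}\d_zw_\la,\ w_\la,\ \theta_\la\big),\qquad\la=|\xi|^2 .
$$
With $\D_\la=\d_z^2-\la$ and $f=-\d_z\pi_0$, the real functions $w=w_\la$ and $b=N\theta_\la$ solve:
\begin{equation}
\begin{cases}
(\d_t-\nu\D_\la)\omega=b+f,\qquad\omega\overset{def}{=}w-\la^{-1}\d_z^2w,\\
(\d_t-\kappa\D_\la)b+N^2w=0,\\
(w,b)_{|t=0}=(w_0,\ee^{-1}h\mu),
\end{cases}
\label{1D}
\end{equation}
with $w=\d_zw=b=0$ on the walls. The proof of Proposition \ref{PropLin} applies for fixed $\xi$, with $\n_h$ replaced by $i\xi$. It also applies after multiplication by $e^{ct}$ when $c\leq\la\min(\nu,\kappa)$. Thus, locally uniformly in $\la>0$,
\begin{equation}
\|(w,\d_zw,\theta)(t)\|_{L^2(I)}\leq Ce^{-ct},\qquad\|(\omega,\d_z^2w,N\d_z\zeta)\|_{L^2(\R_+\times I)}\leq C .
\label{Bounds}
\end{equation}
The next proposition is proved in Appendix 2.

\begin{prop}
Let $\la,\tilde\la>0$.
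\begin{enumerate}
\item If $\la\neq\tilde\la$, then $\displaystyle\int_0^\infty\ps{\d_zw_\la}{\d_zw_{\tilde\la}}\,dt\cv0$.
\item If $\varphi\in C_c^\infty(I)$, then $\displaystyle\int_0^\infty\big(\ps{\omega_\la}{\varphi w_{\tilde\la}}-\ps{\theta_\la}{\varphi\theta_{\tilde\la}}\big)dt\cv0$.
\end{enumerate}
\label{PropOrth}
\end{prop}

\begin{rem}
For an inviscid fluid with $N$ independent of time, a wave of frequency $\tau$ satisfies $\d_z^2w=\la(1-N^2/\tau^2)w$. Point 1 then reflects the Sturm--Liouville orthogonality relation for this equation, in which $\la$ is the eigenvalue and $\tau$ is fixed. Point 2 expresses the equipartition of energy.
\end{rem}

\subsection{Proof of Proposition \ref{PropDisp}}

We first prove that for elementary data,
\begin{equation}
(W_\ee^u,\n_hW_\ee^u)\rightarrow0\mbox{ in }L^2(\R_+;L^\infty(\Omega)),\qquad(W_\ee^\theta,\n_hW_\ee^\theta)\rightarrow0\mbox{ in }L^2_{loc}(\R_+\times\Omega).
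\label{Elem}
\end{equation}
In polar coordinates, each component of each horizontal derivative of $W_\ee$ takes the form
$$
\mathcal{I}[y](t,x_h,z)=\int_\Lambda\Gamma(x_h,\la)\,y_\la(t,z)\,d\la,\qquad\Gamma(x_h,\la)=\int_{\mathbb{S}^1}e^{i\sqrt\la\,x_h\cdot e}g_1(\sqrt\la\,e)\,de .
$$
Here $y$ is one of $\d_zw$, $w$, $\theta$, the interval $\Lambda\subset]0,\infty[$ is compact, and $g_1\in C_c^\infty(\R^2\setminus\{0\})$. The stationary phase estimate on the circle gives $|\Gamma|\leq C(1+|x_h|)^{-\frac12}$.

By Point 1 of Proposition \ref{PropOrth}, \eqref{Bounds} and dominated convergence,
$$
\sup_{x_h}\|\mathcal{I}[\d_zw](\cdot,x_h,\cdot)\|_{L^2(\R_+\times I)}^2\leq C\int_\Lambda\int_\Lambda\Big|\int_0^\infty\ps{\d_zw_\la}{\d_zw_{\tilde\la}}dt\Big|\,d\la\,d\tilde\la\cv0 .
$$
The functions $\mathcal{I}[w]$ and $\mathcal{I}[\d_z^2w]$ are bounded in the same norm. By \eqref{Agmon}, both $\mathcal{I}[w]$ and $\mathcal{I}[\d_zw]$ therefore go to zero in $L_t^2L_z^\infty$, uniformly in $x_h$. This holds for all horizontal derivatives, so the Sobolev embedding gives the convergence in $L^2(\R_+;L^\infty(\{|x_h|\leq r\}))$ for each $r$. For $|x_h|\geq r$ we have
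$$
|\mathcal{I}[w]|+|\mathcal{I}[\d_zw]|\leq Cr^{-\frac12}\int_\Lambda\|w_\la(t)\|_{H^2(I)}d\la,
$$
and the last integral is bounded in $L^2(\R_+)$. This proves the first half of \eqref{Elem}.

For $0\leq\varphi\in C_c^\infty(I)$, Point 2 and dominated convergence give, uniformly in $x_h$,
$$
\int_0^\infty\!\!\int_I\varphi\,|\mathcal{I}[\theta]|^2dzdt=\int_0^\infty\!\!\int_I\varphi\,\mathcal{I}[\omega]\,\overline{\mathcal{I}[w]}\,dzdt+o(1).
$$
The right-hand side goes to zero, because $\mathcal{I}[\omega]$ is bounded in $L^2_tL_z^2$ and $\mathcal{I}[w]\rightarrow0$ in $L_t^2L_z^\infty$. This completes the proof of \eqref{Elem}, which extends by linearity to finite sums of elementary data.

Now let $\gamma>0$. By density and Proposition \ref{PropLin}, we can write $W_\ee=W_\ee'+W_\ee''$, where $W_\ee'$ satisfies \eqref{Elem} and $\sup_\ee\|W_\ee''\|_X\leq\gamma$. By truncation and regularization we also write $\ub=\ub'+\ub''$, where $\ub'\in C_c^\infty(]0,\infty[\times\Omega)$ and $\||\ub''|_Y\|_{L^4(\R_+)}\leq\gamma$. Since $W_\ee'$ is bounded in $L^\infty\cH$, \eqref{Elem} shows that the three norms of the proposition go to zero when computed for $(W_\ee',\ub')$. By Lemma \ref{LemProd}, the remaining terms are $O(\gamma)$. $\blacksquare$

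\section{Global existence and convergence}

We can now give the precise statement. With $h_0=0$, it contains Theorem \ref{Th1} and the first point of Theorem \ref{Th2}.

\begin{thm}(Global existence and convergence)
Let $B_0$ be admissible, and let $(u_{0,\ee},h_{0,\ee})\rightarrow(u_0,h_0)$ in $\cH_\sigma\times\cH_\mu$. For $\ee$ small enough, System \eqref{S} with data $(u_{0,\ee},\ee^{-1}h_{0,\ee}\mu)$ has a global solution $U_\ee=(u_\ee,\theta_\ee)\in X$. It is unique in each $X_T$, smooth for $t>0$, and
$$
\|U_\ee-V-W_\ee\|_X+\|u_\ee-(v,0)\|_{L^4(\R_+\times\Omega)}\cv0 .
$$
\label{ThPrecis}
\end{thm}

\subsection{Proof of Theorem \ref{ThPrecis}}

Let $\cQ(U,U')$ be the solution of \eqref{L} with zero data and $F=-u\otimes U'$. Proposition \ref{PropLin} and Lemma \ref{LemProd} give
\begin{equation}
\|\cQ(U,U')\|_{X_T}\leq C\big\|[U][U']\big\|_{L^2(0,T)}\leq C\|U\|_{X_T}\|U'\|_{X_T}.
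\label{Bil}
\end{equation}
Set $A_\ee=V+W_\ee$ and $\cL D=\cQ(A_\ee,D)+\cQ(D,A_\ee)$. Then $U_\ee=A_\ee+D$ is a solution if and only if
\begin{equation}
(1-\cL)D=R_\ee+\cQ(D,D),\qquad R_\ee=R_\ee^0+\cQ(W_\ee,W_\ee)+\cQ(V,W_\ee)+\cQ(W_\ee,V),
\label{Fix}
\end{equation}
where $R_\ee^0$ solves \eqref{L} with $F=0$ and data $(u_{0,\ee}-u_0,h_{0,\ee}-h_0)$. Each nonzero entry of $W_\ee^u\otimes V$ is an entry of $\ub\otimes W_\ee$. Propositions \ref{PropLin} and \ref{PropDisp} thus imply that $\|R_\ee\|_X\rightarrow0$.

Let us invert $1-\cL$. As $[A_\ee]$ is bounded in $L^4(\R_+)$, we can choose $0=t_0<\dots<t_k=\infty$, with $k$ independent of $\ee$, such that its $L^4$ norm is small on each $[t_{j-1},t_j]$. By \eqref{Bil}, for some $C_1\geq1$,
$$
\|\cL D\|_{X_{t_j}}\leq C_1\|D\|_{X_{t_{j-1}}}+\frac14\|D\|_{X_{t_j}},
$$
the first term being absent for $j=1$. Hence $\cL$ has norm at most $\frac12$ for the equivalent norm $\max_{1\leq j\leq k}(4C_1)^{-j}\|D\|_{X_{t_j}}$, and $(1-\cL)^{-1}$ is bounded on $X$ uniformly in $\ee$. For small $\ee$, the contraction principle gives a solution of \eqref{Fix} with $\|D\|_X\leq C\|R_\ee\|_X$. Since $\|u\|_{L^4}^2\leq C|u|_Y|u|_Z$, the convergence in $L^4$ follows from Lemma \ref{LemProd} and Proposition \ref{PropDisp}.

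The difference $D$ of two solutions $U,U'\in X_T$ satisfies $D=\cQ(U,D)+\cQ(D,U')$, and the same subdivision shows that $D=0$. Finally, the inequality $\|u\|_{L^6}^3\leq C\|\n_hu\|_{L^2}^2\|\d_zu\|_{L^2}$ gives $u_\ee\in L^6(\R_+\times\Omega)$, which is a subcritical Serrin class. For $t\geq s>0$ the coefficient $N^2$ is bounded with all its derivatives, so smoothness follows from the usual parabolic bootstrap (see \cite{Sohr}). $\blacksquare$

\subsection{The logarithmic lower bound}

Let us prove \eqref{Lower}. By assumption there is a divergence-free $\phi\in C_c^\infty(\R^2\times I_0)^3$ with $\int(u_0-(v_0,0))\cdot\phi\,dx=1$. Its support lies at a distance $d>0$ from $\R^2\times{\rm supp}\,\mu$, so that $n\leq Ce^{-d^2/(8\kappa t)}$ on it for $t\leq1$. Consequently $N\leq C$ on this support for
$$
t\leq t_\ee\overset{def}{=}\frac{d^2}{16\kappa|\ln\ee|}.
$$
For these times, as $U_\ee$ is bounded in $X$,
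$$
\Big|\frac d{dt}\int u_\ee\cdot\phi\,dx\Big|=\Big|\int\big(u_\ee\otimes u_\ee:\n\phi+\nu u_\ee\cdot\D\phi+N\theta_\ee\phi_3\big)dx\Big|\leq C .
$$
Since $v$ is continuous in $L^2$, we get $\int(u_\ee-\ub)\cdot\phi\,dx\geq\frac12$ on $[0,t_\ee]$ for small $\ee$. Therefore $\|u_\ee-\ub\|_{L^4(\R_+\times\Omega)}\geq ct_\ee^{1/4}$. $\blacksquare$

\section{Appendix 1}

\subsection{Properties of the profile}

The first inequality below is the one-dimensional Li--Yau inequality \cite{LY}.

\begin{lem}
Let $B_0$ be admissible in the whole space, and let $0<t_0<T$.
\begin{enumerate}
\item We have $\d_za\geq-\frac1{2\kappa t}$ and $\d_t\ln n=\kappa(a^2+\d_za)$.
\item If (a) holds on $\{z>R\}$, then $a\leq-\frac{z-R}{2\kappa t}$ for $z\geq R$.
\item If (b) holds on $\{z>R\}$, then $|\d_t^i\d_z^jn|\leq Cn$ on $]0,T]\times[R+2,\infty[$ for $2i+j\leq4$.
\item In both cases, $a\leq C$ and $|\d_za|\leq C$ on $[t_0,T]\times[-2,\infty[$.
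\end{enumerate}
\label{LemProf}
\end{lem}
\textbf{Proof:} Let $\mathbb{E}_{t,z}$ and ${\rm Var}_{t,z}$ be the mean and the variance for the probability measure $G_t(z-y)d\mu(y)/n(t,z)$. Differentiating, we find
$$
a=\frac{\mathbb{E}_{t,z}(y)-z}{2\kappa t},\qquad\d_za=-\frac1{2\kappa t}+\frac{{\rm Var}_{t,z}(y)}{(2\kappa t)^2}.
$$
Together with the heat equation, this gives Points 1 and 2.

In case (b), let $\vartheta$ be a smooth cut-off vanishing for $z\leq R+\frac12$ and equal to $1$ for $z\geq R+1$. We write $\mu=\vartheta B_0'+(1-\vartheta)\mu$, and let the derivatives fall on the density in the first term and on $G_t$ in the second one. For $z\geq R+2$, $t\leq T$ and $j\leq4$, we obtain
$$
|\d_z^jn|\leq Cn+Ce^{-c(z-R)^2}.
$$
On the other hand $n(t,z)\geq c\inf_{|y-z|\leq1}B_0'(y)\geq ce^{-Cz}$. As $\d_tn=\kappa\d_z^2n$, this proves Point 3.

Since $n$ is smooth and positive, Point 4 only has to be checked for large $z$. In case (b) it follows from Point 3. In case (a) it remains to bound the variance. For $z\geq R$ and $t\leq T$, the ratio $G_t(z-y)/G_T(R-y)$ is nondecreasing in $y\leq R$, whereas $(R-y)^2$ is nonincreasing. The Chebyshev association inequality then gives
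$$
{\rm Var}_{t,z}(y)\leq\mathbb{E}_{t,z}\big((R-y)^2\big)\leq\mathbb{E}_{T,R}\big((R-y)^2\big)<\infty.\quad\blacksquare
$$

\subsection{The linearized system: proof of Proposition \ref{PropLin}}

The quantity $\frac12\int b^2/N^2$ is the quadratic part of the available potential energy (see \cite{HM}). Its weight depends on time here. However $N^2$ solves the heat equation, and we can use the general relative entropy principle of \cite{MMP} in the following form.

\begin{lem}
Let $T<\infty$, $h_0\in L^2(dx_hd\mu)$ and $F,g\in L_T^2L^2$. Let $b=N\theta$ solve $\d_tb-\kappa\D b=\div(NF)+Ng$ with $b_{|t=0}=\ee^{-1}h_0\mu$. Then
$$
\|\theta(t)\|_{L^2}^2+\kappa\int_0^t\|\n_n\theta\|_{L^2}^2\leq\|h_0\|_{L^2(dx_hd\mu)}^2+\frac1\kappa\int_0^t\|F\|_{L^2}^2+2\int_0^t\!\!\int g\theta .
$$
\label{LemHeat}
\end{lem}
\textbf{Proof:} In the layer we extend $b$ as an odd $2$-periodic function of $z$ and work in $\R^2\times(\R/2\Z)$. Assume first that $F$ and $g$ vanish for $t\leq s$, where $s>0$. For such $t$, the Cauchy--Schwarz inequality gives
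$$
|e^{\kappa t\D}(h_0\mu)|^2\leq n(t)\,e^{\kappa t\D}(h_0^2\mu),
$$
so that $\|\theta(t)\|_{L^2}\leq\|h_0\|_{L^2(dx_hd\mu)}$. Let $s'\in]0,s]$. On $[s',T]$ we have $b\in CL^2\cap L^2H^1$. For $\gamma>0$, the weight $P=N^2+\gamma$ is smooth, bounded above and below, and solves $\d_tP=\kappa\D P$. An integration by parts gives
$$
\frac12\frac d{dt}\int\frac{b^2}P+\kappa\int P\Big|\n\frac bP\Big|^2=-\int NF\cdot\n\frac bP+\int Ng\,\frac bP .
$$
We apply the Young inequality to the term with $F$, using $N^2\leq P$, and integrate from $s'$ to $t$. The resulting bounds are uniform in $\gamma$ and $s'$. Letting $\gamma$ and then $s'$ go to zero, the Fatou lemma and dominated convergence give the result.

In general we apply this to $\mathbf{1}_{t>s}(F,g)$. By the estimate just proved, the solutions form a Cauchy family as $s\rightarrow0$. Their limit is $b$, because $NF$ and $Ng$ belong to $L_T^1L^2$. $\blacksquare$
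\\

The lemma also applies to $\n_hb$. For fixed $\ee$ and finite $T$, we solve \eqref{L} by iteration, regarding $N\theta e_3$ as a source in the Stokes system and taking $g=-Nu_3$. Successive differences satisfy
$$
\|U^{k+1}-U^k\|_{X_t}\leq C\int_0^t\|N(s)\|_{L^\infty}\|U^k-U^{k-1}\|_{X_s}ds,
$$
which gives existence and uniqueness. We then add the energy identity of the Stokes system to the inequality of Lemma \ref{LemHeat}. The terms $\pm2\int\!\!\int N\theta u_3$ cancel. Doing the same for $\n_hU$, we obtain the estimate, uniformly in $\ee$ and $T$. $\blacksquare$

\section{Appendix 2}

This part is devoted to Proposition \ref{PropOrth}. We write $w,\omega,b,\theta,\zeta$ for the solution of \eqref{1D} associated with $\la$, and put a tilde on the one associated with $\tilde\la$. Since $N^2$ solves the heat equation,
\begin{equation}
\d_t\tilde\zeta=-\tilde w+\kappa\D_{\tilde\la}\tilde\zeta+2\kappa a\,\d_z\tilde\zeta .
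\label{Zeta}
\end{equation}
We would like to test the equation of $\omega$ against $\tilde\zeta$. Indeed $\tilde\zeta=\tilde\theta/N$ is small where $N$ is large, its time derivative is close to $-\tilde w$, and $\ps b{\tilde\zeta}=\ps\theta{\tilde\theta}$ is symmetric. This test function has to be regularized and truncated, although $N$ may vary by a very large factor at the scale of the regularization. For this reason we only use its values on the side where $N$ is larger.

\subsection{Reduction of the problem}

By \eqref{Bounds} and an integration by parts, the integrands in Proposition \ref{PropOrth} are $O(e^{-ct})$. We may therefore insert a factor $\alpha\in C_c^\infty(]t_0,T[)$, where $0<t_0<T$.

We consider two kinds of functions $\varphi$. Either $\varphi\in C_c^\infty(I)$, or $I=\R$ and $\varphi=\varphi_+$, a smooth function equal to $0$ for $z\leq-1$ and to $1$ for $z\geq1$. Let $\delta\in]0,\frac14]$ be such that $S={\rm supp}\,\varphi+[-4\delta,0]$ is contained in $I$. By Lemma \ref{LemProf}, or by compactness,
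\begin{equation}
a\leq C\quad\mbox{and}\quad|\d_za|\leq C\qquad\mbox{on }[t_0,T]\times S .
\label{Hyp}
\end{equation}
Let $0\leq\rho\in C_c^\infty(]0,1[)$ have integral $1$. For $j\in\{1,3\}$ we define the shifted averages
$$
J_jy(z)=\int_0^1\rho(s)\,y\big(z-(j+s)\delta\big)ds .
$$
Let $H$ be smooth and nondecreasing, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$. For $M\geq1$ we set
$$
\ell=\ln\frac{N^2}{M^2},\qquad\chi=J_1\big(H(\ell)\big),\qquad m=1-\chi .
$$
These functions do not depend on $\la,\tilde\la$. Note that $|\d_z^k\chi|\leq C_k\delta^{-k}$. Note also that, for fixed $\delta$ and $M$, we have $\chi=1$ on any given compact subset of $\{t>0\}$ when $\ee$ is small.

\subsection{Study of the strongly stratified region}

\begin{lem}
There exist $C$ independent of $(\delta,M,\ee)$, and $C_\delta$ independent of $(M,\ee)$, such that
$$
\Big|\int\alpha\big(\ps\omega{\varphi\chi\tilde w}-\ps\theta{\varphi\chi\tilde\theta}\big)dt\Big|\leq C\delta+\frac{C_\delta}M .
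$$
\label{LemFast}
\end{lem}
\textbf{Proof:} Fix $t\in[t_0,T]$ and $z\in{\rm supp}\,\varphi$. Since $\d_z\ell=a\leq C$,
\begin{equation}
N(z)\leq CN(y)\qquad\mbox{for }z-4\delta\leq y\leq z .
\label{Mono}
\end{equation}
If moreover $(t,z)\in{\rm supp}\,\chi$, there is some $y'\in[z-2\delta,z-\delta]$ with $\ell(y')\geq0$. By \eqref{Hyp}, $-a\geq|a(z)|-C$ on $[z-4\delta,z]$. For $y\in[z-4\delta,z-3\delta]$ we deduce that
$$
\ell(y)=\ell(y')-\int_y^{y'}a\geq\delta|a(z)|-C,
$$
and consequently
\begin{equation}
\frac{1+a(z)^2+|a(y)|}{N(y)}\leq\frac{C_\delta}M .
\label{Gain}
\end{equation}
Let $\psi=\alpha\varphi\chi J_3\tilde\zeta$, and let us compute $(\d_t+\nu\D_\la)\psi$ with \eqref{Zeta}. One term is $-\alpha\varphi\chi J_3\tilde w$. In the other ones we put the $z$-derivatives on $\rho$, except in $J_3(a\d_z\tilde\zeta)$. Since $\d_t\ell=\kappa(a^2+\d_za)$, we have $|\d_t\chi(z)|\leq C(1+a(z)^2)$. By \eqref{Gain}, all these other terms, and $\psi$ itself, are bounded pointwise by
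$$
\frac{C_\delta}M\int_{z-4\delta}^{z-3\delta}\big(|\tilde\theta|+|N\d_z\tilde\zeta|\big)dy .
$$
With \eqref{Bounds}, this gives
$$
\|\psi\|_{L^2L^2}+\|(\d_t+\nu\D_\la)\psi+\alpha\varphi\chi J_3\tilde w\|_{L^2L^2}\leq\frac{C_\delta}M .
$$
Testing the first equation of \eqref{1D} against $\psi$, we obtain
$$
\Big|\int\alpha\big(\ps\omega{\varphi\chi J_3\tilde w}-\ps\theta{\varphi\chi NJ_3\tilde\zeta}\big)dt\Big|\leq\frac{C_\delta}M .
$$
It remains to remove $J_3$. On one hand, $\|\varphi(J_3\tilde w-\tilde w)\|_{L^2}\leq C\delta\|\d_z\tilde w\|_{L^2}$. On the other hand, by \eqref{Mono},
$$
|NJ_3\tilde\zeta-\tilde\theta|(z)\leq N(z)\int_{z-4\delta}^z|\d_z\tilde\zeta|\,dy\leq C\int_{z-4\delta}^z|N\d_z\tilde\zeta|\,dy,
$$
so that $\|\varphi(NJ_3\tilde\zeta-\tilde\theta)\|_{L^2}\leq C\delta\|N\d_z\tilde\zeta\|_{L^2}$. We conclude with \eqref{Bounds}. $\blacksquare$
\\

In the whole space we must also show that the waves leave no vorticity in the weakly stratified region.

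\begin{lem}
Let $I=\R$. For fixed $\delta$ and $M$, we have $\alpha m\omega\cv0$ in $L^2(\R_+\times]-1,\infty[)$.
\label{LemSlow}
\end{lem}

We prove this lemma in the next two sections, where the constants may depend on $\delta$ and $M$. Let $Z>R+2$ be so large that $w_0$, $h$ and $f$ vanish for $z\geq Z-1$, and let $\sigma(z)=H(z/Z-1)$. Thus $\sigma=0$ for $z\leq Z$ and $\sigma=1$ for $z\geq2Z$. For small $\ee$,
\begin{equation}
m=0\qquad\mbox{on }[t_0,T]\times[-1,2Z].
\label{mzero}
\end{equation}

\subsection{Study of the far region in case (a)}

Here we use the fact that the front moves much faster than the vorticity diffuses. Let $K=\frac{Z-2-R}{2\kappa T}$. By Lemma \ref{LemProf}, for $0<t\leq T$ and $z\geq Z-2$ we have $-a\geq KT/t\geq K$. If $Z$ is large, this implies
$$
\d_t\ell\geq\kappa a^2-\frac1{2t}\geq\Big(\kappa K-\frac1{2KT}\Big)|a|\geq-\frac{\kappa K}2\,\d_z\ell .
$$
Hence, for $z\geq Z-1$,
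$$
\d_zm\geq0\qquad\mbox{and}\qquad\d_tm\leq-\frac{\kappa K}2\,\d_zm .
$$
The Taylor formula applied to the nonnegative function $\d_zm$ gives $|\d_z^2m|\leq s^{-1}\d_zm+Cs$ for $z\geq Z$ and $0<s\leq1$. Choosing $s=2\nu/(\kappa K)$, we obtain
$$
(\d_t+\nu\d_z^2)(\sigma m)\leq\frac CZ .
$$
Moreover, if $z\geq Z$ and $m(t,z)\neq0$, then $\ell(y)<1$ for some $y\in[z-2\delta,z-\delta]$. Thus $\ell(z)\leq1-\delta K$, that is $N(z)\leq Ce^{-\delta K/2}$.

For fixed $\ee$, the function $\omega$ solves a heat equation with data in $L^2$ and source in $L_T^2L^2$. We may therefore write
$$
\frac d{dt}\int\sigma m\,\omega^2\leq\int\omega^2(\d_t+\nu\d_z^2)(\sigma m)+2\int\sigma m\,N\theta\,\omega .
$$
The quantity $\int\sigma m\,\omega^2$ vanishes at $t=0$. By \eqref{Bounds} and \eqref{mzero},
$$
\limsup_{\ee\rightarrow0}\|\alpha m\omega\|_{L^2(\R_+\times]-1,\infty[)}^2\leq\frac CZ+Ce^{-\delta K/2},
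$$
and we let $Z$ go to infinity. $\blacksquare$

\subsection{Study of the far region in case (b)}

The front now has a bounded speed, and we use instead an energy estimate for the time primitives
$$
(\eta,\Xi,\beta)(t)=\int_0^t(w,\omega,b)(s)\,ds,\qquad\D_\la\eta=-\la\Xi .
$$
On $]0,T]\times[Z,\infty[$, Lemma \ref{LemProf} shows that $N(s,z)\leq CN(t,z)$ for all $s,t$, that $a$ is bounded, and that $q=\d_t(N^{-2})$ satisfies
\begin{equation}
|q|+|\d_tq|+|\d_zq|\leq CN^{-2}.
\label{q}
\end{equation}
By \eqref{Bounds}, the functions $\eta$, $\d_z\eta$, $\Xi$ and $\mathbf{1}_{z>Z}\beta/N$ are bounded in $L_T^\infty L^2$. None of these constants depends on $Z$.

For $z>Z$ the data vanish, so that $(\d_t-\nu\D_\la)\Xi=\beta$. We multiply this equation by $\sigma^2\eta$. The terms with a derivative of $\sigma$ only involve $\d_zw,\eta,\d_z\eta$ and $\Xi$, hence
\begin{equation}
\frac12\frac d{dt}\int\sigma^2\big(\eta^2+\la^{-1}(\d_z\eta)^2\big)+\nu\la\|\sigma\Xi\|_{L^2}^2\leq\ps{\sigma^2\beta}\eta+\frac CZ .
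\label{E1}
\end{equation}
The second equation of \eqref{1D} reads $w=-N^{-2}\d_tr$, where $r=(\d_t-\kappa\D_\la)\beta$ vanishes at $t=0$ for $z>Z$. Two integrations by parts in time give, in this region,
$$
\eta=-N^{-2}(\d_t-\kappa\D_\la)\beta+q\beta-\int_0^t\big(\beta\,\d_tq+\kappa q\,\D_\la\beta\big)ds .
$$
Let $y_0=\|\sigma\beta/N\|_{L^2}$ and $y_1=\|\sigma\d_z\beta/N\|_{L^2}$. We multiply by $\sigma^2\beta(t)$, integrate by parts once in $z$ and use \eqref{q}:
\begin{equation}
\ps{\sigma^2\beta}\eta\leq-\frac12\frac d{dt}y_0^2-\kappa y_1^2+Cy_0^2+Cy_1\Big(y_0+\frac1Z\Big)+C\Big(y_0+y_1+\frac1Z\Big)\int_0^t(y_0+y_1)ds .
\label{E2}
\end{equation}
By \eqref{E1}, \eqref{E2} and the Young inequality, the quantity
$$
E(t)=\int\sigma^2\big(\eta^2+\la^{-1}(\d_z\eta)^2\big)+y_0^2+\int_0^t\big(\nu\la\|\sigma\Xi\|_{L^2}^2+\kappa y_1^2\big)ds
$$
satisfies $E'\leq CE+C/Z$ and $E(0)=0$. The Gronwall lemma yields, uniformly in $\ee$,
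\begin{equation}
\|\Xi\|_{L^2(]0,T[\times]2Z,\infty[)}^2\leq\frac CZ .
\label{Xi}
\end{equation}
Let $k=\alpha m\mathbf{1}_{z>-1}$. For small $\ee$ this function is smooth by \eqref{mzero}, and $\d_tk$, $\d_zk$, $\d_z^2k$ are bounded uniformly in $\ee$. Since $Z$ is arbitrary in \eqref{mzero} and \eqref{Xi},
$$
k\omega=\d_t(k\Xi)-\Xi\,\d_tk\cv0\qquad\mbox{in }H^{-1}(\R_t\times\R_z).
$$
On the support of $k$ we have $N\leq CM$ by \eqref{Mono}, so $kb$ is bounded in $L^2L^2$. Therefore
$$
(\d_t-\nu\D_\la)(k\omega)=k(b+f)+(\d_tk+\nu\d_z^2k)\omega-2\nu\d_z(\omega\,\d_zk)
$$
is bounded in $L_t^2H_z^{-1}$. The Fourier transform in $(t,z)$ then shows that $k\omega$ is bounded in $H^{\frac12}(\R_t\times\R_z)$. By interpolation, $k\omega\rightarrow0$ in $L^2$. $\blacksquare$

\subsection{Conclusion}

If $\varphi\in C_c^\infty(I)$, then $\chi=1$ on the support of $\alpha\varphi$ for small $\ee$. Letting successively $\ee\rightarrow0$, $M\rightarrow\infty$ and $\delta\rightarrow0$ in Lemma \ref{LemFast}, we obtain Point 2 of Proposition \ref{PropOrth}.

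For $\varphi=\varphi_+$, Lemmas \ref{LemFast} and \ref{LemSlow} give
$$
\limsup_{\ee\rightarrow0}\Big|\int\alpha\big(\ps\omega{\varphi\tilde w}-\ps\theta{\varphi\chi\tilde\theta}\big)dt\Big|\leq C\delta+\frac{C_\delta}M .
$$
The term in $\theta,\tilde\theta$ is unchanged when $\la$ and $\tilde\la$ are exchanged. Subtracting the two estimates, we find that for both kinds of functions $\varphi$,
\begin{equation}
\int\alpha\big(\ps\omega{\varphi\tilde w}-\ps{\tilde\omega}{\varphi w}\big)dt\cv0 .
\label{Anti}
\end{equation}
Let us check that this remains true for $\varphi=1$. In the whole space, the reflection $z\mapsto-z$ shows that \eqref{Anti} also holds for $1-\varphi_+$, and we add the two results. In the layer, by \eqref{Bounds} and \eqref{Agmon}, replacing $\varphi$ by $1$ changes the integral by at most $C\|1-\varphi\|_{L^2(0,1)}$, which is arbitrarily small. Finally,
$$
\ps\omega{\tilde w}-\ps{\tilde\omega}w=\Big(\frac1\la-\frac1{\tilde\la}\Big)\ps{\d_zw}{\d_z\tilde w},
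$$
which gives Point 1 and ends the proof. $\blacksquare$

\end{document}
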